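\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\starsum}{\sideset{}{^*}\sum}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\meas}{meas}

\begin{document}
\title{On the Hasse principle for quartic double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
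\begin{abstract}
We prove the Hasse principle, weak approximation and an asymptotic formula for the number of rational points of bounded height on every smooth quartic double cover $y^2=F(x_1,\dots,x_n)$ over $\QQ$ with $n\geq 19$.
\end{abstract}
\maketitle

\section{Introduction}

Let $F\in\ZZ[x_1,\dots,x_n]$ be a quartic form, and let $X\subset\PP(1,\dots,1,2)$ be the double cover of $\PP^{n-1}_\QQ$ given by
\[
y^2=F(\x).
\]
When $F$ is non-singular, $X$ is a del Pezzo variety of degree $2$. We ask whether $X$ satisfies the \emph{Hasse principle}, that is, whether points over every completion $\QQ_v$ guarantee a rational point.

For surfaces the answer can be negative, as examples of Kresch and Tschinkel \cite{KT} show. Those failures come from the Brauer--Manin obstruction. In higher dimensions a smooth $X$ has no such obstruction, and Colliot-Th\'el\`ene's conjecture on rationally connected varieties predicts both the Hasse principle and weak approximation.

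Unconditional results need many variables. Write $\sigma$ for the dimension of the affine variety $\nabla F=\mathbf 0$, so that $\sigma=0$ if $F$ is non-singular. For the hypersurface $F=0$, Birch \cite{Birch} required $n-\sigma\geq49$. This was lowered to $41$ by Browning and Heath-Brown \cite{BHB}, to $40$ by Hanselmann \cite{Han}, to $30$ by Marmon and Vishe \cite{MV}, and to $29$ by Diao and Wurzinger \cite{DW}. For covers, Heath-Brown and Pierce \cite{HP} obtained upper bounds for the number of points, and Grimmelt and Sawin \cite{GS} counted the square values of non-singular cubic forms in at least six variables. The best result known to us for $X$ is the theorem of Diao and Wurzinger on polynomial covers \cite[Theorem 1.3]{DW}. It gives an asymptotic formula, and with it the Hasse principle, when $n-\sigma\geq22$.

We save three variables. Every rational point of $X$ has a representative $(\x,y)\in\ZZ^{n+1}$ with $\x$ primitive, unique up to the sign of $\x$. Let $N(X,P)$ be the number of rational points with $|\x|=\max_i|x_i|\leq P$, and let $X_{\rm ns}$ be the non-singular locus of $X$.

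\begin{theorem}\label{thm:main}
Suppose that $n-\sigma\geq19$ and that $X_{\rm ns}(\QQ_v)\neq\emptyset$ for every place $v$. Then $X_{\rm ns}(\QQ)$ is dense in $\prod_vX_{\rm ns}(\QQ_v)$, and there is a constant $c>0$ such that
\[
N(X,P)\sim cP^{n-2}\qquad(P\to\infty).
\]
\end{theorem}

In particular, the Hasse principle and weak approximation hold for smooth quartic double covers of dimension at least $18$, and their points grow at the rate predicted by Manin. The theorem falls short of the conjectured range $n\geq4$.

\subsection{Key ideas}
Let $f\in\ZZ[x_1,\dots,x_n]$ be a quartic polynomial with leading form $F$, let $w$ be smooth and compactly supported on $\RR^n$, and put
\[
S(\alpha)=\sum_{\x\in\ZZ^n}w(\x/P)e(\alpha f(\x)),\qquad e(t)=e^{2\pi it}.
\]
With $19$ variables, Poisson summation controls the arcs around fractions with denominator up to nearly $P^{19/11}$. Away from those arcs, the quadratic sum over $y$ saves nearly $P^{19/22}$. Since $19/22>0.863$, the following estimate is then enough.

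\begin{proposition}\label{prop:L1}
If $n-\sigma\geq19$, then
\[
\int_0^1|S(\alpha)|\,d\alpha\ll P^{n-4+0.861}.
\]
\end{proposition}

Following Diao and Wurzinger \cite{DW}, we cover most of the circle by fractions $b/k$ whose denominators have a prescribed factorisation. The uncovered part is controlled by a second moment, as in Jutila's circle method \cite{Jutila}. Diao and Wurzinger bound $S$ at each fraction separately. We bound its mean square over $b$, and gain from every prime factor of $k$.

For $k=\ell mp$ this works as follows. Orthogonality modulo $\ell$ shortens the first application of Cauchy's inequality by one dimension. This is a modular analogue of Heath-Brown's averaged van der Corput method \cite{HB14}. The remaining average over $b$ produces a Ramanujan sum $c_{mp}(G(\x))$ with $G$ cubic. To this we apply the $q$-analogue of van der Corput's method \cite{HB94}, keeping the Ramanujan sum intact. Retaining the sum over numerators through the differencing is a technique of Marmon and Vishe \cite{MV}. The complete sums modulo $p$ that result are handled by the stratification theorem of Katz--Laumon \cite{KL} and Fouvry--Katz \cite{FK}.

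\subsection{Notation}
We write $e_q(t)=e(t/q)$ and $c_q(t)=\sum^*_{a\bmod q}e_q(at)$, where the star restricts to $(a,q)=1$. The product of the primes dividing $q$ is $\rad(q)$. A \emph{weight} is a smooth function on $\RR^n$ whose support, and whose derivatives of each order, are bounded independently of $P$. The number $\ve>0$ is arbitrarily small and may change between occurrences. Implied constants may depend on $\ve$, on the fixed polynomials and on the bounds for the weights. We assume throughout that $P$ is large.

\section{Setup of the circle method}\label{sec:setup}

Let $f$ and $w$ be as above, and let $g(y)=Ay^2+By\in\ZZ[y]$ with $A\neq0$. Put
\[
N_w(P)=\sum_{\substack{(\x,y)\in\ZZ^{n+1}\\ f(\x)=g(y)}}w(\x/P).
\]

\begin{theorem}\label{thm:asymp}
If $n-\sigma\geq19$, then
\[
N_w(P)=\fS\fI P^{n-2}+O(P^{n-2-1/1000}),
\]
with $\fS$ and $\fI$ as in \eqref{eq:SI}. We have $\fS>0$ if $f(\x)=g(y)$ has a non-singular solution over $\ZZ_p$ for every $p$. We have $\fI>0$ if $w\geq0$ and $F(\x)=A\xi^2$ has a real solution with $\xi\neq0$ and $w(\x)>0$.
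\end{theorem}

\begin{proof}[Deduction of Theorem \ref{thm:main}]
The form $F$ is not a square over $\overline\QQ$, so $X$ is geometrically integral. Hence the points with $y\neq0$ are dense in each $X_{\rm ns}(\QQ_v)$. Take such points $(\x_v,y_v)$, scaled to be integral at the finite places. Given a positive integer $M$, choose $(\x_0,y_0)\in\ZZ^{n+1}$ congruent to $(\x_p,y_p)$ modulo $M\ZZ_p$ for all $p\mid M$. Apply Theorem \ref{thm:asymp} to
\[
f(\x)=F(M\x+\x_0)-y_0^2,\qquad g(y)=M^2y^2+2My_0y,
\]
with $w\geq0$ supported near $\x_\infty/M$ and positive there. Both $\fS$ and $\fI$ are positive. We obtain rational points that are close to $(\x_p,y_p)$ for $p\mid M$, and close to $(\x_\infty,\pm y_\infty)$. The sign can be prescribed, because the proof below applies unchanged if $y$ is restricted to one sign, provided that $\xi$ has that sign. This proves density.

Now take $f=F$ and $g=y^2$, and let $N(P)$ count all integer solutions with $|\x|\leq P$. Given $\rho>1$, choose $0\leq w\leq1$ supported in $|\x|\leq1$ and equal to $1$ for $|\x|\leq1/\rho$. Then $N_w(P)\leq N(P)\leq N_w(\rho P)$. Letting $\rho\to1$, we see that $N(P)/P^{n-2}$ tends to a positive limit. Finally,
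\[
N(X,P)=\tfrac12\sum_{k\leq P}\mu(k)\big(N(P/k)-1\big),
\]
which gives the asymptotic formula.
\end{proof}

Fix a large constant $C$, so that every solution counted by $N_w(P)$ has $|y|<CP^2$. Then
\[
N_w(P)=\int_0^1S(\alpha)T(\alpha)\,d\alpha,\qquad T(\alpha)=\sum_{|y|\leq CP^2}e(-\alpha g(y)).
\]
Whenever $\alpha=a/q+z$ with $(a,q)=1$, we write
\[
\gamma=zP^4,\qquad Z=1+|\gamma|.
\]
Every $\alpha$ has such a representation with $q\leq P^2$ and $|z|\leq(qP^2)^{-1}$. For this representation, Weyl's inequality \cite[Lemma 2.4 and \S2.8, Exercise 2]{Vaughan} gives
\begin{equation}\label{eq:T}
T(\alpha)\ll P^{2+\ve}(qZ)^{-1/2}.
\end{equation}
We shall deduce Theorem \ref{thm:asymp} from Proposition \ref{prop:L1} and the following pointwise bound.

\begin{proposition}\label{prop:point}
If $n-\sigma\geq19$ and $qZ\leq P^{7/4}$, then
\[
S(a/q+z)\ll P^{n+\ve}\left(\rad(q)^{-19/10}(qZ)^{-19/30}+(qZ)^{19/2}P^{-19}\right).
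\]
\end{proposition}

The series $\sum_q\rad(q)^{-19/10}q^{-\delta}$ converges for every $\delta>0$, as its Euler product shows. Extracting a factor $(qZ)^{-1/10}$, we deduce that
\begin{equation}\label{eq:tail}
\sum_{q\geq1}\int_{qZ>P^{1/10}}\rad(q)^{-19/10}q^{-2/15+\ve}Z^{-17/15+\ve}\,d\gamma\ll P^{-1/100}.
\end{equation}

\subsection{The major arcs}
The major arcs are the disjoint intervals on which $qZ\leq P^{1/10}$. Their total measure is $O(P^{-4+1/5})$. Define
\begin{align*}
S_{a,q}&=q^{-n}\sum_{\x\bmod q}e_q(af(\x)),& I(\gamma)&=\int w(\x)e(\gamma F(\x))\,d\x,\\
T_{a,q}&=q^{-1}\sum_{y\bmod q}e_q(-ag(y)),& J(\gamma)&=\int_{-C}^Ce(-\gamma A\xi^2)\,d\xi.
\end{align*}
Splitting into residue classes and replacing sums by integrals gives, on the major arcs,
\begin{equation}\label{eq:approx}
\begin{split}
P^{-n}S(\alpha)&=S_{a,q}I(\gamma)+O(qZ/P),\\
P^{-2}T(\alpha)&=T_{a,q}J(\gamma)+O(qZ/P).
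\end{split}
\end{equation}
We have the classical bounds $T_{a,q}\ll q^{-1/2}$ and $J(\gamma)\ll Z^{-1/2}$. Now compare \eqref{eq:approx} with Proposition \ref{prop:point} for $P\asymp(qZ)^{10}$. Doing this first with $\gamma=0$ and a weight of integral $1$, and then with $q=1$, we obtain
\[
S_{a,q}\ll\rad(q)^{-19/10}q^{-19/30+\ve},\qquad I(\gamma)\ll Z^{-19/30+\ve}.
\]
It follows that
\begin{equation}\label{eq:SI}
\fS=\sum_{q\geq1}\ \starsum_{a\bmod q}S_{a,q}T_{a,q},\qquad \fI=\int_\RR I(\gamma)J(\gamma)\,d\gamma
\end{equation}
converge absolutely. By \eqref{eq:tail} and \eqref{eq:approx}, the major arcs contribute
\[
\fS\fI P^{n-2}+O(P^{n-2-1/100}).
\]

By absolute convergence, $\fS$ is the product of the $p$-adic densities, and Hensel's lemma gives its positivity under the stated condition. The image of the measure $w(\x)\,d\x\,d\xi$ on $\RR^n\times[-C,C]$ under $F(\x)-A\xi^2$ has the integrable Fourier transform $IJ$. It therefore has a continuous density, whose value at $0$ is $\fI$. The implicit function theorem then gives the stated criterion for $\fI>0$.

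\subsection{The minor arcs}
Put $Q=P^{1.725}$, and represent each remaining $\alpha$ as in \eqref{eq:T}. By Proposition \ref{prop:point}, \eqref{eq:T} and \eqref{eq:tail}, the range $P^{1/10}<qZ\leq Q$ contributes
\[
\ll P^{n-2+\ve}\Big(P^{-1/100}+P^{-19}\sum_{q\leq Q}q^{10}\int_1^{Q/q}Z^9\,dZ\Big)\ll P^{n-2-1/100+\ve},
\]
since $Q^{11}P^{-19}=P^{-1/40}$. By \eqref{eq:T} and Proposition \ref{prop:L1}, the range $qZ>Q$ contributes
\[
\ll P^{2+\ve}Q^{-1/2}P^{n-4+0.861}=P^{n-2-0.0015+\ve}.
\]
This proves Theorem \ref{thm:asymp}, given the two propositions.

\subsection{Reduction to the non-singular case}\label{sub:reduce}
Since $n-\sigma\geq19$, Bertini's theorem provides a rational subspace of dimension $19$ on which $F$ is non-singular. After a unimodular change of variables, we may suppose that this subspace is $x_{20}=\dots=x_n=0$. Fixing $x_{20},\dots,x_n$ expresses $S(\alpha)$ as a sum of $O(P^{n-19})$ exponential sums in $19$ variables, all with the same leading form.

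By the triangle inequality, it is enough to prove Propositions \ref{prop:L1} and \ref{prop:point} uniformly under the following assumptions, which remain in force from now on:
\begin{itemize}
\item $n=19$, the form $F$ is fixed and non-singular, and $w$ is a weight;
\item $f$ has integer coefficients and leading form $F$, and its coefficients in degree $j$ are $O(P^{4-j})$.
\end{itemize}
We call a prime $p$ \emph{good} if $p>3$ and $F$ is non-singular modulo $p$. All but finitely many primes are good.

\section{Exponential sums to prime moduli}

For a form $G_0$ over $\FF_p$, let $\sigma_p(G_0)$ be the dimension of the affine variety $\nabla G_0=\mathbf 0$. In particular $\sigma_p(0)=n$. Parts (a), (b) and (d) of the next lemma come from Lemmas 7, 4 and 3 of \cite{BHB}, respectively. Part (c) follows from Lemma 1 of that paper together with (b).

\begin{lemma}\label{lem:BHB}
Let $p>3$ and $2\leq d\leq4$. Let $G\in\FF_p[\x]$ have degree at most $d$, and let $G_0$ be its part of degree $d$. Let $1\leq H\leq p$.
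\begin{enumerate}
\item[(a)] We have $\sum_{\x\bmod p}e_p(G(\x))\ll p^{(n+\sigma_p(G_0))/2}$.
\item[(b)] A cube of side $O(H)$ contains $O(H^D)$ integer points whose reductions lie on a given subvariety of $\Aff^n_{\FF_p}$ of dimension $D$ and bounded degree.
\item[(c)] If $d\geq3$ and $j\geq0$, there are $O(H^{n-j})$ vectors $\h\in\ZZ^n$ with $|\h|\ll H$ and $\sigma_p(\h\cdot\nabla G_0)\geq\sigma_p(G_0)+j$.
\item[(d)] If $\sigma_p(G_0)=0$ and $\rho(\x)$ is the corank of the Hessian matrix $\nabla^2G(\x)$, then $\sum_{\x\bmod p}p^{\rho(\x)}\ll p^n$.
\end{enumerate}
\end{lemma}

We also need the stratification theorem \cite[Theorem 1.1]{FK}, uniformly in the variety. Uniform versions are studied by Bonolis, Kowalski and Woo \cite{BKW}. We indicate how the one below follows from quantitative sheaf theory \cite{QST}.

\begin{lemma}\label{lem:strat}
Let $Y\subset\Aff^n_{\FF_p}$ have dimension at most $D$ and be defined by $O(1)$ equations of bounded degree. Then there are subvarieties
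\[
\Aff^n=X_0\supset X_1\supset\dots\supset X_n\supset X_{n+1}=\emptyset
\]
of bounded degree, with $\dim X_j\leq n-j$, such that
\[
\sum_{\x\in Y(\FF_p)}e_p(\bv\cdot\x)\ll p^{(D+j)/2}\qquad(\bv\notin X_{j+1},\ 0\leq j\leq n).
\]
\end{lemma}

\begin{proof}
The constant sheaf on $Y$, shifted by $[D]$, is semiperverse. So is its Fourier transform $\mathcal K$, by \cite{KL}. The stalk of $\mathcal H^{j-n}(\mathcal K)$ at $\bv$ is $H^{D+j}_c(Y_{\overline\FF_p},\mathcal L_\bv)$, where $\mathcal L_\bv$ is the Artin--Schreier sheaf with trace function $e_p(\bv\cdot\x)$. For $j\geq1$, let $X_j$ be the closure of the set of $\bv$ for which this cohomology is non-zero in some degree at least $D+j$. Semiperversity gives $\dim X_j\leq n-j$.

By \cite[Theorem 6.8]{QST}, the complexity of $\mathcal K$ is bounded, and hence so are the dimensions of its stalks. By \cite[Theorem 6.23]{QST}, the locus where $\mathcal K$ is not lisse has bounded degree. Restricting to the components of that locus and repeating, we find that each $X_j$ has bounded degree. The estimate now follows from the trace formula and Deligne's theorem \cite{Deligne}.
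\end{proof}

For a function $\psi$ on $(\ZZ/r\ZZ)^n$, put $\widehat\psi(\bv)=\sum_{\x\bmod r}\psi(\x)e_r(\bv\cdot\x)$. For a weight $W$, put
\[
E(W,\psi)=P^{-n}\sum_{\x\in\ZZ^n}W(\x/P)\psi(\x).
\]
The next lemma shows that each factor $p^{1/2}$ lost in a uniform bound for $\widehat\psi$ costs only $P/p^{1/2}$ in the bound for $E(W,\psi)$.

\begin{lemma}\label{lem:complete}
Let $P\leq p\leq P^2$ and $\lambda=P/p^{1/2}$. Let $\psi=\sum_i\kappa_i1_{Y_i}$ be a sum of $O(1)$ terms, with $Y_i$ as in Lemma \ref{lem:strat} and $|\kappa_i|\leq p^{(n-\dim Y_i)/2}$. Suppose that $\widehat\psi(\bv)\ll p^{(n+D)/2}$ for all $\bv$, where $D\geq0$ is an integer. Then
\[
E(W,\psi)\ll\lambda^{D-n}.
\]
\end{lemma}

\begin{proof}
Let $X_j$ be the union of the $j$th subvarieties attached to the $Y_i$. Then $\widehat\psi(\bv)\ll p^{(n+j)/2}$ outside $X_{j+1}$. Put $V=p/P$, so that $1\leq V\leq p$. By Lemma \ref{lem:BHB}(b), the sum of $|\widehat\psi(\bv)|$ over any cube of side $V$ is
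\[
\ll\sum_{0\leq j\leq\min(D,n)}V^{n-j}p^{(n+j)/2}=p^n\sum_{0\leq j\leq\min(D,n)}\lambda^{j-n}\ll p^n\lambda^{D-n}.
\]
Poisson summation gives $E(W,\psi)=p^{-n}\sum_{\bv\in\ZZ^n}\widehat\psi(\bv)\widehat W(\bv/V)$, and the result follows from the rapid decay of the Fourier transform $\widehat W$.
\end{proof}

\section{Exponential sums to arbitrary moduli}

In this section we prove Proposition \ref{prop:point}.

\begin{lemma}\label{lem:poisson}
For $(a,q)=1$ we have
\[
S(a/q+z)\ll q^\ve P^n\left(\rad(q)^{-1/2}+(qZ)^{1/2}P^{-1}\right)^n.
\]
\end{lemma}

\begin{proof}
Put $L=PZ^{-1/2}$. For $|\x|\ll P$, the derivatives of $zf$ of order $j$ are $O(ZP^{-j})$, and this is $O(L^{-j})$ when $j\geq2$. A smooth partition of unity therefore writes $S(a/q+z)$ as a sum of $O((P/L)^n)$ sums of the shape
\begin{equation}\label{eq:piece}
\sum_{\x}W\Big(\frac{\x-\x_1}{L}\Big)e(\boldsymbol\theta\cdot\x)e_q(af(\x)),
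\end{equation}
where $W$ is a weight and $\x_1,\boldsymbol\theta\in\RR^n$.

Let $p^e\parallel q$. If $p$ is good, put $s_p=p^{\lfloor(e-1)/2\rfloor}$ and $r_p=p^e/s_p^2\in\{p,p^2\}$. Otherwise put $s_p=p^{\lceil e/2\rceil}$ and $r_p=1$. With $s=\prod s_p$ and $r=\prod r_p$, we have $rs^2\ll q$ and $r\gg\rad(q)$.

Write $\x=\x_0+s\bt$, where $\x_0$ runs modulo $s$. Then
\[
f(\x)=f(\x_0)+s\,\bt\cdot\nabla f(\x_0)+s^2R(\bt),
\]
where $R$ has integer coefficients. Up to a linear phase, $e_q(af(\x))$ is therefore equal to $\psi(\bt)=\prod_pe_{r_p}(a_pR(\bt))$, for certain integers $a_p$ prime to $p$.

We bound the Fourier coefficients of each factor. When $r_p=p$ we use Lemma \ref{lem:BHB}(a). When $r_p=p^2$ we use the elementary inequality
\[
\Big|\sum_{\bt\bmod p^2}e_{p^2}(G(\bt))\Big|\leq p^n\,\#\{\bt\bmod p:\nabla G(\bt)\equiv\mathbf 0\}.
\]
Suppose first that $e\leq2$. Then $p\nmid s$, and $R$ has the leading form $s^2F$, which is non-singular modulo $p$. By B\'ezout's theorem, $\nabla R$ takes each value at most $3^n$ times modulo $p$. So the coefficients are $O(r_p^{n/2})$.

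Suppose next that $e\geq3$. Then $p\mid s$, and $R(\bt)\equiv\frac12\bt^T\nabla^2f(\x_0)\bt$ modulo $p$. So the coefficients are $O(r_p^{n/2}p^{\rho_p(\x_0)})$, where $\rho_p(\x_0)$ is the corank of $\nabla^2f(\x_0)$ modulo $p$.

By the Chinese remainder theorem and Lemma \ref{lem:BHB}(d), the mean of $\max|\widehat\psi|$ over $\x_0$ is $O(q^\ve r^{n/2})$. The variable $\bt$ has length $U=L/s$. Poisson summation modulo $r$ bounds the sum over $\bt$ by
\[
\ll(U/r)^n(1+r/U)^n\max|\widehat\psi|,
\]
whatever the linear phase. Hence \eqref{eq:piece} is $O(q^\ve L^n(r^{-1/2}+r^{1/2}s/L)^n)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:point}]
We first record that
\begin{equation}\label{eq:weyl}
S(a/q+z)\ll P^{n+\ve}(qZ)^{-n/24}\qquad(qZ\leq P^{7/4}).
\end{equation}
Birch \cite[Lemma 4.3]{Birch} shows that, for $0<\vartheta\leq1$, either $S(\alpha)\ll P^{n-n\vartheta/8+\ve}$, or there are integers $a'$ and $1\leq q'\leq P^{3\vartheta}$ with $2|q'\alpha-a'|\leq P^{3\vartheta-4}$. His Weyl differencing does not see the lower order terms of $f$, and the weight is removed by partial summation.

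We may assume that $qZ>2$, and we take $P^{3\vartheta}=qZ/2$. If $a'/q'=a/q$, then $qZ\leq q'Z\leq3qZ/4$. Otherwise
\[
1\leq q|q'\alpha-a'|+q'|q\alpha-a|\leq(qZ)^2P^{-4}.
\]
Both are impossible, which proves \eqref{eq:weyl}.

Recall that $n=19$. The proposition now follows from \eqref{eq:weyl} and Lemma \ref{lem:poisson}, since a geometric mean with exponents $1/5$ and $4/5$ gives
\[
\min\{\rad(q)^{-19/2},(qZ)^{-19/24}\}\leq\rad(q)^{-19/10}(qZ)^{-19/30}.\qedhere
\]
\end{proof}

\section{Van der Corput differencing}

Throughout this section $p$ is a prime with $P\leq p\leq P^2$, and $\lambda=P/p^{1/2}$.

\subsection{Ramanujan sums of a cubic polynomial}

\begin{lemma}\label{lem:cubic}
Let $G\in\ZZ[\x]$ be a cubic polynomial with leading form $G_0$, and suppose that $j=\sigma_p(G_0)\leq n-3$. Then
\begin{equation}\label{eq:cubic1}
E(W,c_p(G))\ll p^{1/2}\lambda^{j+1-n}.
\end{equation}
Let $m\leq P$ be a prime, different from $p$, modulo which $G_0$ does not vanish identically. Put $H_1=P/m$. Then
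\begin{equation}\label{eq:cubic2}
|E(W,c_{mp}(G))|^2\ll mp\left(\lambda^{j+2-n}+H_1^{j-n}+P(\lambda H_1)^{j-n}\right).
\end{equation}
The implied constants do not depend on $G$.
\end{lemma}

\begin{proof}
Let $\psi=p^{-1/2}c_p(G)=p^{1/2}1_{G=0}-p^{-1/2}$. Opening the Ramanujan sum and applying Lemma \ref{lem:BHB}(a) gives $\widehat\psi\ll p^{(n+j+1)/2}$. So \eqref{eq:cubic1} follows from Lemma \ref{lem:complete}.

For \eqref{eq:cubic2}, note that $c_{mp}=c_mc_p$. Since $G$ has $O(m^{n-1})$ zeros modulo $m$, we have $\sum_{\x_0\bmod m}c_m(G(\x_0))^2\ll m^{n+1}$. Cauchy's inequality over the classes modulo $m$ gives
\[
|E(W,c_{mp}(G))|^2\ll\frac{m^{n+1}}{P^{2n}}\sum_{\x_0\bmod m}\Big|\sum_{\x\equiv\x_0\bmod m}W(\x/P)c_p(G(\x))\Big|^2.
\]
Expanding the square, we obtain
\begin{equation}\label{eq:diff}
|E(W,c_{mp}(G))|^2\ll mp\,H_1^{-n}\sum_{|\h|\ll H_1}|E(W_\h,\psi_\h)|.
\end{equation}
Here $W_\h(\bt)=W(\bt+m\h/P)\overline{W(\bt)}$ is a weight. Writing $G'(\x)=G(\x+m\h)$, we have
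\[
\psi_\h=p^{-1}c_p(G')c_p(G)=p\,1_{G=G'=0}-1_{G=0}-1_{G'=0}+p^{-1},
\]
where the indicator functions are taken modulo $p$. Put $i=\sigma_p(\h\cdot\nabla G_0)$.

Suppose that $i<n$. A reducible cubic form is singular in codimension at most $2$. Since $j\leq n-3$, the form $G_0$, and hence $G$, is absolutely irreducible modulo $p$. The polynomial $G'-G$ has the non-zero quadratic part $m\,\h\cdot\nabla G_0$. So the variety $G=G'=0$ has dimension at most $n-2$, and $\psi_\h$ has the shape required in Lemma \ref{lem:complete}. Moreover,
\[
\widehat{\psi_\h}(\bv)=p^{-1}\sum_{a,a'\in\FF_p^\times}\ \sum_{\x\bmod p}e_p\big(a'G'(\x)-aG(\x)+\bv\cdot\x\big).
\]
We apply Lemma \ref{lem:BHB}(a) with $d=3$ when $a\neq a'$, and with $d=2$ when $a=a'$. This gives $\widehat{\psi_\h}\ll p^{(n+j+2)/2}+p^{(n+i)/2}$, whence
\[
E(W_\h,\psi_\h)\ll\lambda^{j+2-n}+\lambda^{i-n}.
\]

Suppose instead that $i=n$. We use $2|c_p(G')c_p(G)|\leq c_p(G')^2+c_p(G)^2$ and majorise by a non-negative weight. The identity $c_p^2=(p-2)c_p+p-1$ and \eqref{eq:cubic1} then give
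\[
E(W_\h,\psi_\h)\ll1+p^{1/2}\lambda^{j+1-n}=1+P\lambda^{j-n}.
\]

By Lemma \ref{lem:BHB}(c), each value $i\geq j$ occurs for $O(H_1^{n-i+j})$ vectors $\h$. For $j\leq i\leq n$ we have $H_1^{j-i}\lambda^{i-n}\leq\lambda^{j-n}+H_1^{j-n}$. Inserting these bounds in \eqref{eq:diff} proves \eqref{eq:cubic2}.
\end{proof}

\subsection{Differencing in mean square}
For $|z|\leq P^{-4}$ put
\[
V(k,z)=\frac1k\ \starsum_{b\bmod k}\big|P^{-n}S(b/k+z)\big|^2.
\]

\begin{lemma}\label{lem:mean}
Let $\ell\neq p$ be a prime with $P^{3/5}\leq\ell\leq P$, and put $H=P/\ell$. Then
\begin{equation}\label{eq:V1}
V(\ell p,z)\ll\ell^{-1}\left(H^{-n}+p^{-1/2}\lambda^{1-n}\right).
\end{equation}
Let $m\neq\ell$ be a prime with $P^{1/2}\leq m\leq P^{1-1/n}$, and put $H_1=P/m$. Then
\begin{equation}\label{eq:V2}
V(\ell mp,z)\ll\ell^{-1}\left(H^{-n}+(mp)^{-1/2}\big(\lambda^{1-n/2}+H_1^{-n/2}\big)\right).
\end{equation}
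\end{lemma}

\begin{proof}
The function $W(\bt)=w(\bt)e(zf(P\bt))$ is a weight. Let $r$ denote $p$ or $mp$, and write $b/(\ell r)\equiv b_1/\ell+b_2/r$ modulo $1$. For $\x_0$ modulo $\ell$, put
\[
U(\x_0)=\sum_{\x\equiv\x_0\bmod\ell}W(\x/P)e_r(b_2f(\x)).
\]
By positivity we may let $b_1$ run over all residues. Each level set of $f$ modulo $\ell$ has $O(\ell^{n-1})$ points. Orthogonality and Cauchy's inequality therefore give
\begin{align*}
\sum_{b_1\bmod\ell}\Big|S\Big(\frac{b_1}{\ell}+\frac{b_2}r+z\Big)\Big|^2
&=\ell\sum_{t\bmod\ell}\Big|\sum_{\substack{\x_0\bmod\ell\\ f(\x_0)\equiv t}}U(\x_0)\Big|^2\\
&\ll\ell^n\sum_{\x_0\bmod\ell}|U(\x_0)|^2.
\end{align*}
Expand the square, and sum over the reduced residues $b_2$ before taking absolute values. This yields
\begin{equation}\label{eq:first}
V(\ell r,z)\ll\ell^{-1}H^{-n}\Sigma,\qquad\Sigma=\sum_{|\h|\ll H}r^{-1}|E(W_\h,c_r(G_\h))|.
\end{equation}
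Here the $W_\h$ are weights, and $G_\h(\x)=(f(\x+\ell\h)-f(\x))/\ell$ has integer coefficients and cubic part $\h\cdot\nabla F$.

The term $\h=\mathbf 0$ contributes $O(1)$ to $\Sigma$. Since $H\leq P^{2/5}$, every other $\h$ is non-zero modulo each prime factor of $r$. These primes are good, so $\h\cdot\nabla F$ does not vanish identically modulo any of them. Put $j=\sigma_p(\h\cdot\nabla F)$. By Lemma \ref{lem:BHB}(c), each value of $j$ occurs $O(H^{n-j})$ times.

If $j\geq n-2$, we use $r^{-1}|c_r(G_\h)|\leq1_{p\mid G_\h}+p^{-1}$ and Lemma \ref{lem:BHB}(b). Each such term is $O(P^{-1})$, and their total is $O(H^2/P)=O(1)$.

For $0\leq j\leq n-3$ we use Lemma \ref{lem:cubic}. When $r=p$, the contribution of $j$ to $\Sigma$ is
\[
\ll H^{n-j}p^{-1/2}\lambda^{j+1-n}.
\]
When $r=mp$, it is
\[
\ll H^{n-j}(mp)^{-1/2}\left(\lambda^{1+(j-n)/2}+H_1^{(j-n)/2}+P^{1/2}(\lambda H_1)^{(j-n)/2}\right).
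\]
Each term here is a geometric progression in $j$, so it is at most the sum of its values at $j=0$ and $j=n$. The values at $j=n$ are $O(1)$, because $\lambda\leq P^{1/2}\leq p^{1/2}$. At $j=0$ we have $P^{1/2}(\lambda H_1)^{-n/2}\leq\lambda^{-n/2}$, because $H_1^n\geq P$. Substituting in \eqref{eq:first} gives \eqref{eq:V1} and \eqref{eq:V2}.
\end{proof}

\section{Bounds for the minor arc contribution}

It remains to prove Proposition \ref{prop:L1}, under the assumptions of \S\ref{sub:reduce}.

\subsection{Covering the circle}
Let $K\leq P^4$. Let $\cQ$ be a set of $\gg KP^{-\ve}$ integers $k\asymp K$, each with $\varphi(k)\gg k$. Let $\nu(\alpha)$ be the number of reduced fractions $b/k\in\RR/\ZZ$ with $k\in\cQ$ that lie within $P^{-4}$ of $\alpha$. Its mean is
\[
\overline\nu=2P^{-4}\sum_{k\in\cQ}\varphi(k)\gg K^2P^{-4-\ve}.
\]
Put $\cB=\{\alpha:\nu(\alpha)<\overline\nu/2\}$. The first estimate below is the second moment bound of \cite{Jutila} and \cite[\S3]{DW}.

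\begin{lemma}\label{lem:cover}
We have $\meas\cB\ll P^{4+\ve}K^{-2}$, and
\[
\int_{[0,1]\setminus\cB}|S(\alpha)|^2\,d\alpha\ll P^{2n}\max_{k\in\cQ}\ \sup_{|z|\leq P^{-4}}V(k,z).
\]
\end{lemma}

\begin{proof}
For $h\neq0$ we have
\[
\sum_{k\in\cQ}|c_k(h)|\leq\sum_{d\mid h}d\,\#\{k\in\cQ:d\mid k\}\ll K|h|^\ve.
\]
So the $h$th Fourier coefficient of $\nu$ is $O(K|h|^\ve\min(P^{-4},|h|^{-1}))$. Parseval's identity gives $\int_0^1|\nu-\overline\nu|^2\ll K^2P^{-4+\ve}$, and Chebyshev's inequality gives the bound for $\meas\cB$.

Outside $\cB$ we have $1\leq2\nu/\overline\nu$. The second estimate now follows from
\[
\int_0^1|S(\alpha)|^2\nu(\alpha)\,d\alpha=P^{2n}\sum_{k\in\cQ}k\int_{|z|\leq P^{-4}}V(k,z)\,dz.\qedhere
\]
\end{proof}

\subsection{Choice of the moduli}
For each $\eta\in[\frac{101}{855},\frac{20}{57}]$ we construct a set $\cQ(\eta)$ as above, with $K=P^{4-u(\eta)}$, such that
\begin{equation}\label{eq:goal1}
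V(k,z)\ll P^{-1-18\eta}\qquad(k\in\cQ(\eta),\ |z|\leq P^{-4})
\end{equation}
and
\begin{equation}\label{eq:goal2}
u(\eta)+\tfrac32-9\eta\leq0.8606.
\end{equation}
In every case $\ell$ runs over the primes in $(\frac12P^{1-\eta},P^{1-\eta}]$. Since $n=19$, we have $\ell^{-1}H^{-n}\asymp P^{-1-18\eta}$. For \eqref{eq:goal1} it is therefore enough that the second term in the bracket in \eqref{eq:V1} or \eqref{eq:V2} be $O(P^{-19\eta})$. The lower bound for $\#\cQ(\eta)$ follows from the prime number theorem.

Suppose first that $\eta\geq\frac{191}{722}$. Define $t\in[\frac9{38},\frac13]$ by
\[
19\eta=1+17t.
\]
Let $\cQ(\eta)$ consist of the products $\ell p$, where $p$ is a prime in $(P^{2-2t},2P^{2-2t}]$. Then $\lambda\asymp P^t$, and
\[
p^{-1/2}\lambda^{-18}\asymp P^{-1-17t}=P^{-19\eta}.
\]
So \eqref{eq:V1} gives \eqref{eq:goal1}. Here $u(\eta)=1+\eta+2t$, and
\[
u(\eta)+\tfrac32-9\eta=\tfrac{79}{38}-\tfrac{98}{19}t\leq0.8574.
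\]

Suppose next that $\eta<\frac{191}{722}$. Define $t\in[\frac1{180},\frac1{38})$ by
\[
19\eta=\tfrac32+134t.
\]
Let $\cQ(\eta)$ consist of the products $\ell mp$, where $m\neq\ell$ and $p$ are primes with
\[
\tfrac12P^{1-17t}<m\leq P^{1-17t},\qquad P^{2-38t}<p\leq2P^{2-38t}.
\]
These ranges lie within $[P^{1/2},P^{18/19}]$ and $[P,P^2]$ respectively, so Lemma \ref{lem:mean} applies. We have $H_1\asymp P^{17t}$ and $\lambda\asymp P^{19t}$. Hence
\[
(mp)^{-1/2}\big(\lambda^{-17/2}+H_1^{-19/2}\big)\asymp P^{-(3-55t)/2-323t/2}=P^{-19\eta},
\]
and \eqref{eq:V2} gives \eqref{eq:goal1}. Here $u(\eta)=\eta+55t$, and
\[
u(\eta)+\tfrac32-9\eta=\tfrac{33}{38}-\tfrac{27}{19}t\leq0.8606.
\]

At the two endpoints, where $t=\frac13$ and $t=\frac1{180}$ respectively, we have
\begin{equation}\label{eq:ends}
u(\tfrac{20}{57})>2,\qquad u(\tfrac{101}{855})<0.424.
\end{equation}

\subsection{Proof of Proposition \ref{prop:L1}}
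Fix numbers
\[
\tfrac{20}{57}=\eta_0>\eta_1>\dots>\eta_N=\tfrac{101}{855}
\]
with consecutive differences at most $10^{-5}$. For $i\geq1$, let $\cB_i$ be the set attached to $\cQ(\eta_i)$ in Lemma \ref{lem:cover}, and put $\cB_0=[0,1]$. That lemma and \eqref{eq:ends} give
\[
\meas\cB_i\ll P^{2u(\eta_i)-4+\ve}\qquad(0\leq i\leq N).
\]
Every $\alpha\in[0,1]$ lies either in $\cB_N$ or in $\cB_{i-1}\setminus\cB_i$ for some $i\geq1$.

On $\cB_N$, the trivial bound for $S$ and \eqref{eq:ends} give
\[
\int_{\cB_N}|S(\alpha)|\,d\alpha\ll P^{n-4+0.848+\ve}.
\]
On each of the other sets, Cauchy's inequality, Lemma \ref{lem:cover} and \eqref{eq:goal1} give
\begin{align*}
\int_{\cB_{i-1}\setminus\cB_i}|S(\alpha)|\,d\alpha
&\ll P^{u(\eta_{i-1})-2+\ve}\cdot P^{n-1/2-9\eta_i}\\
&=P^{n-4+u(\eta_{i-1})+3/2-9\eta_i+\ve}.
\end{align*}
By \eqref{eq:goal2}, the last exponent is at most $n-4+0.8606+9\cdot10^{-5}+\ve$, which is less than $n-4+0.861$ for small $\ve$. Summing over the finitely many $i$ proves Proposition \ref{prop:L1}, and completes the proof of Theorems \ref{thm:asymp} and \ref{thm:main}. \qed

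\begin{thebibliography}{99}

\bibitem{Birch} B. J. Birch, Forms in many variables, \emph{Proc. Roy. Soc. London Ser. A} 265 (1962), 245--263.

\bibitem{BKW} D. Bonolis, E. Kowalski and K. Woo, Stratification theorems for exponential sums in families, arXiv:2506.18299.

\bibitem{BHB} T. D. Browning and D. R. Heath-Brown, Rational points on quartic hypersurfaces, \emph{J. reine angew. Math.} 629 (2009), 37--88.

\bibitem{Deligne} P. Deligne, La conjecture de Weil. II, \emph{Publ. Math. IH\'ES} 52 (1980), 137--252.

\bibitem{DW} Y. Diao and L. Wurzinger, Forms and polynomial covers in many variables, arXiv:2611.33114.

\bibitem{FK} \'E. Fouvry and N. Katz, A general stratification theorem for exponential sums, and applications, \emph{J. reine angew. Math.} 540 (2001), 115--166.

\bibitem{GS} L. Grimmelt and W. Sawin, Representation of squares by nonsingular cubic forms, \emph{Israel J. Math.} 242 (2021), 501--547.

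\bibitem{Han} M. A. Hanselmann, \emph{Rational points on quartic hypersurfaces}, Ph.D. thesis, Ludwig-Maximilians-Universit\"at M\"unchen, 2012.

\bibitem{HB94} D. R. Heath-Brown, The density of rational points on non-singular hypersurfaces, \emph{Proc. Indian Acad. Sci. Math. Sci.} 104 (1994), 13--29.

\bibitem{HB14} D. R. Heath-Brown, Cubic forms in 14 variables, \emph{Invent. Math.} 170 (2007), 199--230.

\bibitem{HP} D. R. Heath-Brown and L. B. Pierce, Counting rational points on smooth cyclic covers, \emph{J. Number Theory} 132 (2012), 1741--1757.

\bibitem{Jutila} M. Jutila, A variant of the circle method, in \emph{Sieve methods, exponential sums, and their applications in number theory}, London Math. Soc. Lecture Note Ser. 237, Cambridge Univ. Press, 1997, 245--254.

\bibitem{KL} N. M. Katz and G. Laumon, Transformation de Fourier et majoration de sommes exponentielles, \emph{Publ. Math. IH\'ES} 62 (1985), 145--202.

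\bibitem{KT} A. Kresch and Y. Tschinkel, On the arithmetic of del Pezzo surfaces of degree 2, \emph{Proc. London Math. Soc.} 89 (2004), 545--569.

\bibitem{MV} O. Marmon and P. Vishe, On the Hasse principle for quartic hypersurfaces, \emph{Duke Math. J.} 168 (2019), 2727--2799.

\bibitem{QST} W. Sawin, A. Forey, J. Fres\'an and E. Kowalski, Quantitative sheaf theory, \emph{J. Amer. Math. Soc.} 36 (2023), 653--726.

\bibitem{Vaughan} R. C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd ed., Cambridge Univ. Press, 1997.

\end{thebibliography}
\end{document}
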